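# Automatic differentiation of nonsmooth iterations without contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolte, Pauwels and Vaiter proved that the derivatives of a nonsmooth fixed-point iteration converge when a conservative Jacobian of the iteration map is a strict contraction. They left the non-contractive case open. We treat all subanalytic averaged iterations. At almost every parameter where the iterates converge linearly, their derivatives converge to the derivative of the limit. The corresponding chain rule holds along every absolutely continuous curve, and for piecewise smooth maps the derivatives converge linearly. Neither uniqueness of the fixed point nor any nondegeneracy condition is assumed. This covers standard splitting methods for solvable Lasso problems and linear and quadratic programs. Three counterexamples show that none of the main hypotheses can be dropped.

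## 1. Introduction

Let $\Theta\subset\mathbb R^m$ be open, and let $F:\mathbb R^p\times\Theta\to\mathbb R^p$ and $x_0:\Theta\to\mathbb R^p$ be locally Lipschitz. Write $F_\theta=F(\cdot,\theta)$ and
$$x_{k+1}(\theta)=F(x_k(\theta),\theta),\qquad x_\infty(\theta)=\lim_k x_k(\theta)\quad\text{when the limit exists.}$$

A *conservative Jacobian* [2] of a locally Lipschitz map $f$ is a locally bounded set-valued map $J_f$, with closed graph and nonempty values, such that $J_f(\gamma)\dot\gamma=\{(f\circ\gamma)'\}$ a.e. along every absolutely continuous curve $\gamma$. If one exists, $f$ is *path differentiable*. Conservative Jacobians obey the chain rule and equal $\{Df\}$ almost everywhere.

Fix conservative Jacobians $J_F$ and $J_{x_0}$. A *piggyback sequence* at $\theta$ is any sequence with
$$J_0\in J_{x_0}(\theta),\qquad J_{k+1}=A_kJ_k+B_k,\qquad [A_k,B_k]\in J_F(x_k(\theta),\theta).$$
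This is what forward and reverse automatic differentiation compute.

### Previous results

Bolte, Pauwels and Vaiter [1] assume $\|A\|\le\rho<1$ for all $[A,B]\in J_F$. Their main theorem says that piggyback sequences are attracted by a conservative Jacobian of $x_\infty$. Consequently $J_k\to Dx_\infty$ a.e. For semialgebraic piecewise smooth $F$ they obtain the rate $O((\sqrt\rho+\varepsilon)^k)$. They leave the removal of strict contraction as future work.

The strongest later results I know of are the following.

- Grazzi, Pontil and Salzo [3] improve the rate to $O(k\rho^k)$ for definable piecewise smooth contractions.
- Mehmood and Ochs [4] obtain linear rates for time-varying and accelerated proximal gradient methods. They assume partial smoothness, nondegeneracy and restricted positive definiteness, which make the iteration locally smooth and contractive.
- Pauwels and Vaiter [5] treat a particular non-contractive iteration, Sinkhorn–Knopp. It is smooth and has a single, constant neutral direction.

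None of these covers a nonsmooth iteration whose limit is a non-isolated fixed point lying on a kink of $F$.

### New results

We assume nothing further about $J_F$. We make two assumptions on $F$.

**(S)** $F$ is subanalytic: its restriction to each compact box is definable in the o-minimal structure $\mathbb R_{\rm an}$. Semialgebraic maps and real-analytic maps are examples.

**(A)** There are norms $\|\cdot\|_\theta$ and numbers $c(\theta)\in(0,1]$, both continuous in $\theta$, such that for all $x,y$,
$$\|F_\theta x-F_\theta y\|_\theta^2+c(\theta)\|(x-y)-(F_\theta x-F_\theta y)\|_\theta^2\le\|x-y\|_\theta^2 .$$

For a Euclidean norm, (A) says that $F_\theta$ is averaged. A $\rho$-contraction in any norm satisfies (A) with $c=(1-\rho)/(1+\rho)$.

Let $\Theta_{\rm lin}$ be the Borel set of those $\theta$ for which $|x_k(\theta)-x_\infty(\theta)|\le Le^{-ak}$ for some $L,a>0$. These constants may depend on $\theta$ arbitrarily. Call $F$ *piecewise $C^{1,1}$* if there are finitely many maps $F_i$ with locally Lipschitz derivatives such that $F(z)\in\{F_i(z)\}_i$ for all $z$.

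**Theorem 1.** *Assume (S) and (A).*

*(a) For almost every $\theta\in\Theta_{\rm lin}$, the map $x_\infty$ is defined near $\theta$ and differentiable at $\theta$, and every piggyback sequence satisfies*
$$J_k=Dx_k(\theta)\longrightarrow Dx_\infty(\theta).$$

*(b) Let $\gamma:[0,1]\to\Theta$ be absolutely continuous. For almost every $t\in\gamma^{-1}(\Theta_{\rm lin})$, the map $x_\infty\circ\gamma$ has an approximate derivative at $t$, and $J_k\dot\gamma(t)$ converges to it for every piggyback sequence at $\gamma(t)$.*

*(c) If $F$ is piecewise $C^{1,1}$ and $x_0$ is locally $C^{1,1}$, then the convergence in (a) is linear for almost every $\theta\in\Theta_{\rm lin}$.*

An approximate derivative is a derivative relative to a set having density one at the point. It equals the ordinary derivative when the latter exists.

**Corollary 2.** *In the setting of (c), suppose that each $F_\theta$ is piecewise affine. Then $J_k\to Dx_\infty(\theta)$ linearly for almost every $\theta$ such that $F_\theta$ has a fixed point.*

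"Almost every" refers to the given family of problems, which may consist entirely of degenerate ones. When there are several fixed points, $x_\infty$ is the one selected by the algorithm.

**Theorem 3.** *In each case below there is a map $F(x,\theta)=T(x)$, and an affine initialization on a punctured disc $\Theta\subset\mathbb R^2$, such that $x_k\to0$ uniformly but $\inf_k\|Dx_k(\theta)\|>0$ for every $\theta$.*

1. *$T$ is semialgebraic and nonexpansive, and the iterates converge linearly.*
2. *$T$ is path differentiable and averaged, and the iterates converge linearly.*
3. *$T$ is semialgebraic and averaged, and $|x_k|=O(k^{-\beta})$ for an arbitrarily prescribed integer $\beta\ge1$.*

The qualitative theorem of [1] does not need (S). Case 2 shows that some such assumption becomes necessary once contraction is removed.

The exceptional null set is also unavoidable. For $F(x,\theta)=\operatorname{proj}_{[-1,1]}(x-\theta)$ and $x_0=0$, we have $x_\infty=-\operatorname{sign}\theta$ and $x_k'(0)=-k$. Thus $x_\infty$ need not have a conservative Jacobian at all. Part (b) shows that the defining chain rule still holds.

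I do not optimize the exponent in (c), and I do not know whether (c) holds without piecewise smoothness.

**Idea of the proof.** Difference quotients of $x_k-x_\infty$ tend to zero at any fixed scale. We show that, at a well-chosen scale, they obey the same linear recursion as the derivatives except at essentially boundedly many steps. Averagedness makes each exceptional step harmless.

Throughout, $|\cdot|$ is the Euclidean norm or Lebesgue measure, and constants $C$ may change from line to line. "Definable" refers to $\mathbb R_{\rm an}$. We use standard o-minimal facts from [6].

## 2. Chords of subanalytic sets

We use Parusiński's theorem on the existence of Lipschitz stratifications in the sense of Mostowski, in its vector field form [7, §1].

> Let $Y\subset X\subset\mathbb R^n$ be compact subanalytic sets. There are compact subanalytic sets $\emptyset=X^{-1}\subset X^0\subset\dots\subset X^d=X$ and a constant $C$ with the following properties. Each $X^j\setminus X^{j-1}$ is empty or a $C^2$ submanifold of dimension $j$. Its components are called strata, and $Y$ is a union of strata. If $X^{j-1}\subset W\subset X^j$ with $W$ compact, then every vector field on $W$ tangent to the strata, with supremum norm and Lipschitz constant at most $L$, extends to a $CL$-Lipschitz field on $X^j$ tangent to the strata.

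Let $T_Z$ be the tangent space at $Z$ to its stratum, and put $d_j=\min(1,\operatorname{dist}(\cdot,X^j))$, with $d_{-1}=1$. Given $Q\in X^j\setminus X^{j-1}$ and $\xi\in T_Q$, take the field equal to $\xi$ at $Q$ and to $0$ on $X^{j-1}$. Extending it successively to $X^j,X^{j+1},\dots,X$ gives
$$\operatorname{dist}(\xi,T_Z)\le C|\xi|\,\frac{|Z-Q|}{d_{j-1}(Q)}\qquad(Z\in X).\tag{1}$$
Estimates of this type were brought into the analysis of subgradient methods by Lai and Song and by Chzhen and Schechtman; see [8].

The next lemma says that chords are nearly tangent at all but boundedly many scales.

**Lemma 4.** *There is a Borel function $\psi:X\times(0,\infty)\to(0,1]$ such that*
$$\sup_{Z\in X}\int_0^\infty\psi(Z,\delta)\frac{d\delta}{\delta}<\infty$$
*and, whenever $Z,Z'\in X$ and $|Z'-Z|\le\delta\le1$,*
$$\operatorname{dist}(Z'-Z,T_Z)\le C\delta\,\big(\psi(Z,\delta)+\psi(Z',\delta)\big)^2 .$$

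*Proof.* Let $\Lambda(Z)$ consist of $1$ and the positive local minimum values of $|\cdot-Z|$ on the sets $X^j$. This set is countable and definable, hence finite. It depends definably on $Z$, so its cardinality is uniformly bounded. Put
$$\psi(Z,\delta)=\max_{\lambda\in\Lambda(Z)}\min(\lambda/\delta,\delta/\lambda)^{1/2}.$$
The integral in the statement is at most $4\,\#\Lambda(Z)$.

We need one standard fact. Two points in the same component of $X^j\cap\bar B(Z,r)$ can be joined in that component by a definable path of length at most $Cr$, with $C$ independent of $Z$ and $r$. Indeed, Hardt triviality and triangulation provide a definable family of such paths. Their coordinates have a uniformly bounded number of intervals of monotonicity, and vary by at most $2r$ on each.

Let $K=(\psi(Z,\delta)+\psi(Z',\delta))^{-2}$. We must bound the distance by $C\delta/K$, so we may assume $K>6$. Neither $\Lambda(Z)$ nor $\Lambda(Z')$ meets $[\delta/K,K\delta]$. In particular $K\delta<1$.

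Let $j$ be the least index with $\operatorname{dist}(Z,X^j)\le K\delta$. This distance is then less than $\delta/K$. Hence $\operatorname{dist}(Z',X^j)\le2\delta$, and so there is $Q'\in X^j$ with $|Q'-Z'|<\delta/K$.

Let $Q$ be a point nearest to $Z$ in the component of $X^j\cap\bar B(Z,3\delta)$ containing $Q'$. Since $|Q-Z|<2\delta$, it is a local minimizer of $|\cdot-Z|$ on $X^j$. Therefore $|Q-Z|<\delta/K$.

Join $Q$ to $Q'$ in this component by a path $P$ of length at most $C\delta$. Along the path, $d_{j-1}\ge(K-3)\delta\ge K\delta/2$. Thus (1) gives $\operatorname{dist}(\dot P,T_Z)\le C|\dot P|/K$. Integrating, $\operatorname{dist}(Q'-Q,T_Z)\le C\delta/K$. Finally, $Q'-Q$ differs from $Z'-Z$ by at most $2\delta/K$. ∎

## 3. Convergence of the derivatives

Fix a compact box $\Omega\subset\mathbb R^p\times\Theta$. Apply Section 2 to
$$X=\operatorname{graph}(F|_\Omega),\qquad Y=\{(x,\theta,x)\in X\}.$$

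Let $\partial_BF(z)$ be the nonempty set of limits of $DF(z_i)$ along points of differentiability $z_i\to z$. Let $z=(x,\theta)$ and $[A,B]\in\partial_BF(z)$. Differentiating (A) and passing to the limit gives
$$\|Av\|_\theta^2+c(\theta)\|v-Av\|_\theta^2\le\|v\|_\theta^2 .\tag{2}$$

Suppose $z\in\operatorname{int}\Omega$, and let $Z,Z_i$ be the points of $X$ above $z,z_i$. We have $T_{Z_i}\subset\operatorname{graph}DF(z_i)$, and (1) gives $\operatorname{dist}(\xi,T_{Z_i})\to0$ for $\xi\in T_Z$. Hence $T_Z\subset\operatorname{graph}[A,B]$, and
$$|Av+Bh-v^+|\le C\operatorname{dist}\big((v,h,v^+),T_Z\big)\qquad\text{for all }v,h,v^+.\tag{3}$$

Note also that a curve $Z(t)$ in $X$ satisfies $\dot Z(t)\in T_{Z(t)}$ at all but countably many points of differentiability. This is because the preimage of each stratum has only countably many isolated points.

**Lemma 5.** *There is a finite partition of $\mathbb R^m$ into $C^1$ cells with the following property. Let $\theta\in\Theta_{\rm lin}$ lie in the cell $P$, and let $(x_\infty(\theta),\theta)\in\operatorname{int}\Omega$. Then, for $\vartheta\in P$ near $\theta$, the map $F_\vartheta$ has a fixed point and*
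$$\sup_k|x_k(\vartheta)-x_k(\theta)|\le C_\theta|\vartheta-\theta|.$$

*Proof.* Take a $C^1$ cell decomposition compatible with the strata, ordering the $\theta$-coordinates first, and project it to $\mathbb R^m$. The cell containing $(x_\infty(\theta),\theta,x_\infty(\theta))$ lies in a stratum contained in $Y$. It has a $C^1$ section $Q(\vartheta)=(s(\vartheta),\vartheta,s(\vartheta))$ over $P$ through this point. In particular, $s(\vartheta)$ is a fixed point of $F_\vartheta$.

Set $H(y,\vartheta)=F(s(\vartheta)+y,\vartheta)-s(\vartheta)$. We claim that, for $y$ in any bounded set and $\vartheta\in P$ near $\theta$,
$$|H(y,\vartheta)-H(y,\theta)|\le C|y|\,|\vartheta-\theta|.\tag{4}$$
Since $H$ is locally Lipschitz, it suffices to consider small $y$. Join $\theta$ to $\vartheta$ in $P$ by a $C^1$ path $\vartheta(\tau)$ of length at most $2|\vartheta-\theta|$. Let $Z(\tau)\in X$ lie above $(s(\vartheta(\tau))+y,\vartheta(\tau))$. Then $|Z-Q|\le C|y|$. By (3) and (1), for a.e. $\tau$,
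$$\Big|\frac{d}{d\tau}H(y,\vartheta(\tau))\Big|=|A\dot s+B\dot\vartheta-\dot s|\le C\operatorname{dist}(\dot Q,T_Z)\le C|y||\dot\vartheta|.$$
This proves (4).

The vectors $y_k(\vartheta)=x_k(\vartheta)-s(\vartheta)$ satisfy $y_{k+1}=H(y_k,\vartheta)$. By (A) and (4),
$$\|y_{k+1}(\vartheta)-y_{k+1}(\theta)\|_\vartheta\le\|y_k(\vartheta)-y_k(\theta)\|_\vartheta+C|y_k(\theta)|\,|\vartheta-\theta|.$$
Since $\sum_k|y_k(\theta)|<\infty$, summing proves the lemma. ∎

### Proof of Theorem 1(b)

Write $x_k(t)=x_k(\gamma(t))$ and $Z_k(t)=(x_k(t),\gamma(t),x_{k+1}(t))$ for $k\le\infty$. By conservativity, for a.e. $t$ we have $J_k\dot\gamma(t)=\dot x_k(t)$ for all $k$ and all piggyback sequences. It therefore suffices to study $\dot x_k$.

**Step 1: localization.** Up to a null set, $\gamma^{-1}(\Theta_{\rm lin})$ is a countable union of compact sets $E$, each having the following properties for some $\Omega$, $L$ and $a$:

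- $(x_k(t),\gamma(t))\in\operatorname{int}\Omega$ for all $t\in E$ and $k\le\infty$;
- $|x_k-x_\infty|\le Le^{-ak}$ on $E$;
- $Z_\infty(E)$ lies in one stratum;
- every $Z_k$, $k\le\infty$, is $L$-Lipschitz on $E$.

Only the last property needs comment. Fix $\Omega$ and a cell $P$. Suppose that $\gamma$ is differentiable at $t$ and that Lemma 5 applies at $\gamma(t)\in P$. Then for some integer $n$,
$$\sup_k|Z_k(t')-Z_k(t)|\le n|t'-t|\qquad\text{if }\gamma(t')\in P\text{ and }|t'-t|<1/n.$$
For fixed $n$ this is a closed condition on $t$. Cut the resulting sets into pieces of diameter less than $1/n$ and use inner regularity.

**Step 2: the increments of the derivatives vanish.** For a.e. $t\in E$ we have $\dot Z_k(t)\in T_{Z_k(t)}$ for all $k\le\infty$, where $Z_\infty$ is differentiated relative to $E$. At such a point, put
$$v_k=\dot x_k(t),\qquad p_k=v_k-v_\infty,\qquad \|\cdot\|=\|\cdot\|_{\gamma(t)},$$
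and choose $[A_k,B_k]\in\partial_BF(x_k(t),\gamma(t))$. By (3), and by (1) with $Q=Z_\infty(t)$,
$$v_{k+1}=A_kv_k+B_k\dot\gamma,\qquad v_\infty=A_kv_\infty+B_k\dot\gamma+O(e^{-ak}).$$
Thus
$$p_{k+1}=A_kp_k+O(e^{-ak}).\tag{5}$$
By (2), $\|p_k\|$ converges, and $\|A_kp_k\|$ has the same limit. Using (2) again, $v_{k+1}-v_k\to0$. We must show that $\lim\|p_k\|=0$.

By Egorov's theorem we may shrink $E$ and assume that
$$\varepsilon_k:=\sup_E|v_{k+1}-v_k|\to0.$$
Let $g_k=x_{k+1}-x_k$. Extending $g_k|_E$ affinely across the gaps of $E$ shows that, for $t<t'$ in $E$,
$$|g_k(t')-g_k(t)|\le\varepsilon_k(t'-t)+2L\,\big|[t,t']\setminus E\big|.\tag{6}$$

**Step 3: choice of scale.** Let $I_n=[e^{-an/2},e^{-an/4}]$. For $t,t+\delta\in E$, put
$$b_k(t,\delta)=\psi(Z_k(t),L\delta)+\psi(Z_k(t+\delta),L\delta).$$
By Lemma 4 and Fubini's theorem, translating $t$ in the second term,
$$\int_E\int_{I_n}\mathbf 1_E(t+\delta)\sum_{k<n}b_k(t,\delta)\,\frac{d\delta}{\delta}\,dt\le Cn .$$
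By Fatou's lemma, for a.e. $t$ the inner integral is $O(n)$ along a subsequence. If $t$ is a density point of $E$, the set $\{\delta\in I_n:t+\delta\in E\}$ has $d\delta/\delta$-measure asymptotic to $an/4$.

So for a.e. $t\in E$ there are $b_*<\infty$ and, for infinitely many $n$, a scale $\delta_n\in I_n$ with
$$t+\delta_n\in E,\qquad\sum_{k<n}b_k(t,\delta_n)\le b_*.\tag{7}$$
Fix such a density point $t$.

**Step 4: comparison with difference quotients.** For large $n$ as in (7), write $\delta=\delta_n$, $b_k=b_k(t,\delta)$, and
$$u_k=\frac{x_k(t+\delta)-x_k(t)}{\delta},\quad h=\frac{\gamma(t+\delta)-\gamma(t)}{\delta},\quad w_k=p_k-(u_k-u_\infty).$$
Lemma 4 and (3) give
$$u_{k+1}=A_ku_k+B_kh+O(b_k^2).$$
The points $Z_\infty(t)$ and $Z_\infty(t+\delta)$ lie on the same $C^2$ stratum, so $(u_\infty,h,u_\infty)$ is within $O(\delta)$ of $T_{Z_\infty(t)}$. By (1) and (3),
$$u_\infty=A_ku_\infty+B_kh+O(\delta+e^{-ak}).$$
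Together with (5) and (2), this yields
$$\|w_{k+1}\|-\|w_k\|\le C(b_k^2+\delta+e^{-ak}),\tag{8}$$
with $C$ independent of $k$ and $n$.

Given $\varepsilon>0$, choose $k_0$ such that $\varepsilon_k\le\varepsilon$ and $e^{-ak}\le\varepsilon$ for $k\ge k_0$. We have
$$w_{k+1}-w_k=(v_{k+1}-v_k)-(u_{k+1}-u_k).$$
Since $t$ is a density point, (6) shows that $\|w_{k+1}-w_k\|\le C\varepsilon$ for all $k\ge k_0$, once $n$ is large. We may therefore replace $b_k^2$ in (8) by $\min(b_k^2,\varepsilon)\le\sqrt\varepsilon\,b_k$. Summing and using (7),
$$\|w_n\|\le\|w_{k_0}\|+C\big(\sqrt\varepsilon\,b_*+n\delta_n+\varepsilon\big).$$

Let $n\to\infty$ along the subsequence. Then $n\delta_n\to0$, and $w_{k_0}\to0$ by the definition of the derivatives. Also $|u_n-u_\infty|\le2Le^{-an/2}$. Hence
$$\lim\|p_n\|\le C(\sqrt\varepsilon\,b_*+\varepsilon).$$
Since $\varepsilon$ is arbitrary, $v_k\to v_\infty$. ∎

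### Proof of Theorem 1(a)

Countably many boxes $\Omega$ suffice, and cells that are not open are null. So at a.e. $\theta\in\Theta_{\rm lin}$, Lemma 5 holds on a full neighbourhood of $\theta$.

Whenever $F_\vartheta$ has a fixed point, the iterates converge. Indeed, by (A) their distance to each fixed point is nonincreasing and their steps are square summable. Thus they have a cluster point, which is fixed and is therefore their limit.

Consequently $x_\infty$ is defined near $\theta$, and $|x_\infty(\vartheta)-x_\infty(\theta)|\le C_\theta|\vartheta-\theta|$. By Stepanov's theorem, $x_\infty$ is differentiable at almost every such point.

Apply (b) to segments parallel to the coordinate axes. By Fubini's theorem, $Dx_k\to Dx_\infty$ a.e. on $\Theta_{\rm lin}$. Finally, the possible values of $J_k$ form a conservative Jacobian of $x_k$, so $J_k=Dx_k$ a.e. ∎

## 4. The linear rate

We show that the $H^{1+\sigma}$ norm of $x_k$ along a segment grows at most like $e^{C\sigma^{4/3}k}$. Since $\sigma^{4/3}=o(\sigma)$, the linear convergence of the iterates outweighs this growth. The treatment of kinks is in the spirit of the Bourdaud–Meyer theorem on $u\mapsto|u|$ in Sobolev spaces of order above one [9].

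Let $0<\sigma\le1/4$. In this section $C$ is independent of $\sigma$ and $k$, while $C_\sigma$ may depend on $\sigma$. For a Lipschitz $2\pi$-periodic vector function $f$, define for a.e. $t$
$$Rf(t,\delta)=|\delta|^{-\sigma}\Big(\frac{f(t+\delta)-f(t)}{\delta}-\dot f(t)\Big),\qquad f^\sharp(t)=\sup_{\delta\ne0}|Rf(t,\delta)|.$$
Let $d\mu=dt\,d\delta/\delta$ on $[0,2\pi]\times(0,\infty)$. Lebesgue norms are taken over one period, and $\mathcal M$ is the Hardy–Littlewood maximal operator.

If $f$ has a zero, let $d_f$ be the distance to its zero set. Put $m_f=|f|/d_f^{1+\sigma}$, with value $0$ on the zero set.

The following inequalities are of classical type. We prove them because the dependence on $\sigma$ is essential.

**Lemma 6.** *We have $\|f^\sharp\|_2^2\le C\sigma\int|Rf|^2d\mu$. If $f$ has a zero, then $\|m_f\|_2\le C\|f^\sharp\|_2$.*

*Proof.* Assume the integral is finite. Let $\omega$ be obtained from $\dot f$ by multiplying its $n$-th Fourier coefficient by $|n|^\sigma$. By Parseval's identity, $\int|Rf|^2d\mu=c_\sigma\|\omega\|_2^2$, where
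$$c_\sigma=\int_0^\infty\Big|\frac{e^{iu}-1}{iu}-1\Big|^2\frac{du}{u^{1+2\sigma}}\ge\frac14\int_4^\infty\frac{du}{u^{1+2\sigma}}\ge\frac1{16\sigma}.$$

The Riesz kernel $I(u)=|u|^{\sigma-1}/(2\Gamma(\sigma)\cos(\pi\sigma/2))$ has Fourier transform $|\xi|^{-\sigma}$, and $I(u)\le C\sigma|u|^{\sigma-1}$. Comparing Fourier coefficients,
$$Rf(t,\delta)=\int_{\mathbb R}K(u)\,\omega(t+\delta u)\,du,\qquad K(u)=\int_0^1I(u-s)\,ds-I(u).$$
We have $|K(u)|\le C(1+\sigma|u|^{\sigma-1})$ for $|u|\le2$, and $|K(u)|\le C|u|^{-7/4}$ for $|u|>2$. So $K$ has an even decreasing majorant whose integral is bounded independently of $\sigma$. Hence $f^\sharp\le C\mathcal M\omega$ a.e., and the first inequality follows.

For the second, translate a component of $\{f\ne0\}$ to $(0,\ell)$, and put $b(r)=|f(r)|/r^{1+\sigma}$. For $0<\delta\le r$, both $f(r)/r$ and $(f(r+\delta)-f(r))/\delta$ are within $r^\sigma f^\sharp(r)$ of $\dot f(r)$. Taking $\delta=\ell-r$ or $\delta=r$ gives
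$$b(r)\le2f^\sharp(r)\quad(r\ge\ell/2),\qquad b(r)\le2^\sigma b(2r)+f^\sharp(r)\quad(r<\ell/2).$$
Thus $\|b\|\le2^{\sigma-1/2}\|b\|+2\|f^\sharp\|$ in $L^2(0,\ell)$. Since $f$ is Lipschitz, $\|b\|<\infty$, and so $\|b\|\le C\|f^\sharp\|$. Repeat from the right endpoint and sum the squares over all components. ∎

### Proof of Theorem 1(c)

By Lemma 5, almost all of $\Theta_{\rm lin}$ is covered by countably many compact boxes on which the iterates are uniformly bounded. Parametrize a segment in such a box by $\gamma(t)=\theta_0+h\sin t$. Put $x_k(t)=x_k(\gamma(t))$, $z_k=(x_k,\gamma)$ and $g_k=x_{k+1}-x_k$.

By (a) and Fubini's theorem, it suffices to show that $\dot g_k(t)$ decays geometrically for a.e. $t\in\gamma^{-1}(\Theta_{\rm lin})$.

The curves $z_k$ are periodic and uniformly bounded. They are $C(k+1)$-Lipschitz because each $F_\theta$ is nonexpansive. Write $\|\cdot\|=\|\cdot\|_{\gamma(t)}$, $c=\min_tc(\gamma(t))$, and
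$$w_k=Rx_k,\qquad W_k=\int\|w_k\|^2d\mu,\qquad r_k(\delta)=(k+1)^2|\delta|^{-\sigma}\min(|\delta|,1).$$
Note that $\int r_k^2\,d\mu\le C_\sigma(k+1)^4$, and that $W_0<\infty$ because $x_0$ is $C^{1,1}$.

**Step 1: a recursion for $w_k$.** Taylor's formula gives, for each smooth piece,
$$R(F_j\circ z_k)=\partial_xF_j(z_k(t))\,w_k+O(r_k).\tag{9}$$
Let $\mathcal F$ be the set of functions $(F_j-F_l)\circ z_k$ that have a zero, and put $V=W_k+(k+1)^4/\sigma$. By (9) and Lemma 6,
$$\|x_k^\sharp\|_2^2\le C\sigma V,\qquad\|m_f\|_2^2\le C\sigma V\quad(f\in\mathcal F).\tag{10}$$

Call $i$ *active* at $z$ if $F_i(z)=F(z)$. The derivative of a Lipschitz map vanishes a.e. on its zero set, so $DF=DF_i$ a.e. on the set where $i$ is active. Passing to limits, every $z$ has an active index $i$ with $DF_i(z)\in\partial_BF(z)$.

Choose such an $i$ at $z_k(t)$, and write $DF_i(z_k(t))=[A,B]$. For a.e. $t$, the function $(F-F_i)\circ z_k$ and its derivative both vanish at $t$. Hence, for $\delta>0$,
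$$w_{k+1}=R(F_i\circ z_k)+\delta^{-1-\sigma}(F-F_i)(z_k(t+\delta)).$$

The closed sets on which the various indices are active cover the connected interval $[t,t+\delta]$. So there is a chain of distinct indices, from $i$ to an index active at time $t+\delta$, in which consecutive indices are active at a common time of this interval. Telescoping along the chain, and writing $s=t+\delta$, we obtain $w_{k+1}=Aw_k+e$ with
$$|e|\le Cr_k+\sum_{f\in\mathcal F}e_f,\qquad e_f=m_f(s)\,\frac{d_f(s)}{\delta}\,\mathbf 1_{\{d_f(s)\le\delta\}}.\tag{11}$$
Since $\int e_f^2\,d\mu\le\|m_f\|_2^2$, induction shows that every $W_k$ is finite.

**Step 2: the energy estimate.** Put $\Delta=w_{k+1}-w_k=Rg_k$ and $D=\int\|\Delta\|^2d\mu$. Pointwise,
$$\|w_{k+1}\|^2+\tfrac c2\|\Delta\|^2\le\|w_k\|^2+2(\|w_k\|+\|\Delta\|)\min(\|e\|,\|\Delta\|).\tag{12}$$
If $\|\Delta\|\le\|e\|$, this follows from the triangle inequality. Otherwise it follows from (2) and the bounds
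$$\|w_{k+1}\|^2\le\|Aw_k\|^2+2\|w_k\|\|e\|+\|e\|^2,\qquad\tfrac12\|\Delta\|^2\le\|Aw_k-w_k\|^2+\|e\|^2.$$

By (11), the minimum in (12) is at most $Cr_k+C\sum_f(e_f|\Delta|)^{1/2}$. We integrate (12) against $\mu$. The term containing $r_k$ contributes at most
$$\sigma^{4/3}W_k+\tfrac c4D+C_\sigma(k+1)^4.$$

For the other terms, put $G=(x_k^\sharp+g_k^\sharp)(g_k^\sharp)^{1/2}$. Each contributes at most a constant times
$$\begin{aligned}\int G\,e_f^{1/2}d\mu&=\int_0^{2\pi}m_f(s)^{1/2}\int_{d_f(s)}^\infty G(s-\delta)\Big(\frac{d_f(s)}{\delta}\Big)^{1/2}\frac{d\delta}{\delta}\,ds\\&\le C\int_0^{2\pi}m_f^{1/2}\,\mathcal MG\ \le\ C\|m_f\|_2^{1/2}\|G\|_{4/3}\\&\le C\sigma\,V^{1/4}(V+D)^{1/2}D^{1/4}.\end{aligned}$$
Here we used Hölder's inequality, the maximal theorem in $L^{4/3}$, (10), and the bound $\|g_k^\sharp\|_2^2\le C\sigma D$ from Lemma 6. By Young's inequality, these terms contribute at most $\frac c4D+C\sigma^{4/3}V$ in total.

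The multiples of $D$ are absorbed by the left side of (12), leaving
$$W_{k+1}\le(1+C\sigma^{4/3})W_k+C_\sigma(k+1)^4.$$
Thus $W_k\le C_\sigma e^{C\sigma^{4/3}k}$. With this $C$, Lemma 6 gives $\sum_ke^{-2C\sigma^{4/3}k}\|x_k^\sharp\|_2^2<\infty$. Therefore
$$x_k^\sharp(t)=O\big(e^{C\sigma^{4/3}k}\big)\qquad\text{for a.e. }t.\tag{13}$$

**Step 3: conclusion.** Countably many sets $E=\{t:|g_k(t)|\le Le^{-ak}\text{ for all }k\}$ cover $\gamma^{-1}(\Theta_{\rm lin})$. Fix one, and choose $\sigma$ so small that $C\sigma^{4/3}<a\sigma/2$.

Let $t\in E$ be a density point at which (13) holds. For large $k$ there is $\delta\in[e^{-ak/2},2e^{-ak/2}]$ with $t+\delta\in E$. Then
$$|\dot g_k(t)|\le\frac{|g_k(t+\delta)-g_k(t)|}{\delta}+\delta^\sigma\big(x_k^\sharp(t)+x_{k+1}^\sharp(t)\big)\le2Le^{-ak/2}+O\big(e^{(C\sigma^{4/3}-a\sigma/2)k}\big).$$
Both terms decay geometrically. ∎

## 5. Piecewise affine iterations

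*Proof of Corollary 2.* Fix $\theta$ such that $F_\theta$ has a fixed point. Let $\ell_k$ be the $\|\cdot\|_\theta$-distance from $x_k$ to the fixed-point set. By (A),
$$\ell_{k+1}^2\le\ell_k^2-c\|x_{k+1}-x_k\|_\theta^2 .$$
Robinson's error bound for piecewise affine maps [10] says that the distance from $x$ to the fixed-point set is at most $\kappa\|x-F_\theta x\|_\theta$ whenever this residual is small enough. Hence $\ell_{k+1}^2\le(1-c/\kappa^2)\ell_k^2$ for large $k$. The steps therefore decay geometrically, so $\theta\in\Theta_{\rm lin}$ and Theorem 1(c) applies. ∎

The corollary covers the following methods, whose averagedness is standard. The data $K,H,b,q,\lambda$ and the initialization may be arbitrary real-analytic functions of $\theta$. The only requirement on the problem is that it have a solution.

- **Forward–backward for the Lasso**, $\min\frac12|Kx-b|^2+\lambda\|x\|_1$ with $\lambda>0$, and with step $\alpha>0$ satisfying $\alpha\|K\|^2<2$. The qualification condition used in [1] is not needed.
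- **Douglas–Rachford**, and hence the equivalent ADMM, for $\min\frac12x^\top Hx+q^\top x+g(x)$. Here $H\succeq0$, and $g$ is a fixed closed proper convex piecewise linear-quadratic function, such as the indicator of a polyhedron.
- **The primal–dual hybrid gradient method for linear programs** $\min\{q^\top x:Kx=b,\ x\ge0\}$:
$$x^+=(x-\alpha(q-K^\top y))_+,\qquad y^+=y+\alpha\big(b-K(2x^+-x)\big),$$
with $\alpha>0$ and $\alpha\|K\|<1$. Here (A) holds with $c=1$ for the squared norm $|x|^2+|y|^2+2\alpha\langle Kx,y\rangle$.

## 6. Proof of Theorem 3

### Case 1

Define $N:\mathbb C\to\mathbb C$ by $N(re^{is})=\frac r2e^{2is}$. This map is semialgebraic, positively homogeneous and onto. Away from $0$ its derivative has singular values $1/2$ and $1$, so $N$ is nonexpansive.

With $x_0(\theta)=\theta=re^{is}$, we get $x_k=2^{-k}re^{i2^ks}$. Writing $\partial=r^{-1}\partial_s$, we have $|\partial x_k|=1$ for all $k$. ∎

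### Simulating $N$ by averaged steps

We use the familiar fact that projections onto slowly rotating lines lose almost no length.

Given positive integers $n_j$, consider sequences $\zeta=(\zeta_j)$ with $\zeta_{j+1}=N^{n_j}\zeta_j$. For $\phi$ in the quadrant $[j\pi/2,(j+1)\pi/2]$, put
$$\Phi(\phi,\zeta)=\begin{cases}(\zeta_j\cos\phi,\ \zeta_{j+1}\sin\phi),&j\text{ even},\\(\zeta_{j+1}\cos\phi,\ \zeta_j\sin\phi),&j\text{ odd}.\end{cases}$$
This is continuous in $\phi$ and positively homogeneous in $\zeta$, and $|\Phi|\le|\zeta_j|$. If $\zeta_0=\theta$ and $\phi\ge0$, then
$$|\partial\Phi(\phi,\zeta)|=1.\tag{14}$$

Let $\phi\le\phi'=\phi+h$ lie in one quadrant, and let $0\le\lambda\le\cos h$. Then
$$\Phi(\phi,\zeta)\longmapsto\lambda\Phi(\phi',\zeta)\tag{15}$$
is a well-defined firmly nonexpansive map. To check this, we may assume $j=0$. For two sequences, put $a_i=|\zeta_i-\zeta_i'|^2$, so that $a_0\ge a_1$. The differences $\Delta$ of the inputs and $\Delta^+$ of the outputs satisfy
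$$\begin{aligned}\langle\Delta^+,\Delta-\Delta^+\rangle&=\lambda\big[a_0\cos\phi'(\cos\phi-\lambda\cos\phi')+a_1\sin\phi'(\sin\phi-\lambda\sin\phi')\big]\\&\ge\lambda a_1(\cos h-\lambda)\ge0.\end{aligned}$$

We use three further facts.

- If $S$ is a composition of two firmly nonexpansive maps, then $\frac32S-\frac12I$ is nonexpansive. Consequently, for $0\le\chi\le1$,
$$\tfrac32\chi S-\tfrac12I\quad\text{is }\tfrac{1+\chi}2\text{-Lipschitz}.\tag{16}$$
- For $0<\eta\le1$, convexity gives
$$((1-\eta)u+v)^2\le u^2+v^2/\eta.\tag{17}$$
- A semialgebraic nonexpansive map on a subset of Euclidean space has a semialgebraic nonexpansive extension to the whole space [11]. Applying this to $2S-I$ gives the same statement for firmly nonexpansive maps $S$.

In both remaining cases we show that $U=\frac32T-\frac12I$ is nonexpansive, so that $T$ is averaged.

### Case 2

Divide the $j$-th quadrant, for $j\ge0$, into $(j+2)^2$ equal steps. This gives angles $0=\phi_0<\phi_1<\cdots$ whose increments $h_k$ are square summable. Hence $\lambda_k=\prod_{i<k}\cos h_i$ is bounded away from $0$.

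Let $r_k=4^{-k}/20$. Choose the $n_j$ so large that $|\Phi(\phi_k,\zeta)|\le r_k$ for all $k$ whenever $|\zeta_0|\le r_3$.

Extend the step $\Phi(\phi_k,\zeta)\mapsto\cos h_k\,\Phi(\phi_{k+1},\zeta)$ to a semialgebraic firmly nonexpansive map of $\mathbb C^2$. It fixes $0$. Precompose it with the projection onto $\bar B(0,r_k)$ and call the result $S_k$. Then $|S_k|\le r_k$.

The functions $\chi_k(w)=(1-16(2^kw-1)^2)_+$ on $\mathbb R$ have disjoint supports, and $\chi_k'^2\le64\cdot4^k(1-\chi_k)$ a.e. Define the continuous map
$$T(w,y)=\Big(w/2,\ \sum_{k\ge0}\chi_k(w)S_k(y)\Big).$$
By (16) and (17), at a.e. point with $w$ in the support of $\chi_k$,
$$|DU(\dot w,\dot y)|^2\le|\dot y|^2+\big(\tfrac1{16}+288\cdot4^kr_k^2\big)\dot w^2\le|\dot y|^2+\dot w^2.$$
Off these supports, $U(w,y)=(w/4,-y/2)$. So $U$ is nonexpansive.

The Clarke Jacobian of $T$ is conservative, as we check on three sets.

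- On $\{w\ne0\}$, the map $T$ is locally semialgebraic, so [2] applies.
- At $(0,y)$ with $y\ne0$, it is strictly differentiable. Indeed, the derivative of the $k$-th summand nearby is $O(2^kr_k+r_k/|y|)$, which tends to $0$.
- An absolutely continuous curve has zero velocity a.e. on the preimage of the origin.

Starting from $x_0=(1,\theta,0)$ with $0<|\theta|<r_3$, we get $x_k=(2^{-k},\lambda_k\Phi(\phi_k,\zeta))$, where $\zeta_0=\theta$. This converges linearly to $0$, while $|\partial x_k|=\lambda_k$ by (14). ∎

### Case 3

Take $n_j=1$ for all $j\in\mathbb Z$. Then $|\partial_\phi\Phi|\le2|\Phi|$. For $w\in\mathbb C$ with $|w|\le r$, where $r$ will be small, put
$$s=|w|^{1/\beta},\qquad\tau(w)=(1-s+is)w,\qquad h(w)=16\arctan\frac{s}{1-s}.$$
For small $r$,
$$e^{-2s}|w|\le|\tau(w)|\le(1-s/2)|w|,\qquad16s\le h(w)\le32s.\tag{18}$$

**The first coordinate.** The map $G(w)=w-\tau(w)=(1-i)sw$ satisfies $\|DG\|\le3s$. If $v_1,v_2$ are the radial and angular components of $v$, then
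$$\langle DGv,v\rangle=s\big(|v|^2+(v_1^2-v_1v_2)/\beta\big)\ge s|v|^2/2.$$
So $U_1=\frac32\tau-\frac12I=I-\frac32G$ satisfies $\|DU_1\|\le1-s/2$ for small $r$. If $|w'|\le|w|$, the last quarter of the segment from $w'$ to $w$ has modulus at least $|w|/2$. Hence, with $s=s(w)$,
$$|U_1(w)-U_1(w')|\le(1-s/16)|w-w'|.\tag{19}$$

**The second coordinate.** For $w\ne0$, put $\phi=16\arg w$ and $h=h(w)$, and define
$$S_w:\ \Phi(\phi,\zeta)\longmapsto\cos^4h\;\Phi(\phi+h,\zeta).$$
The choice of argument is irrelevant, since adding $2\pi$ to $\phi$ only shifts $\zeta$. Cut the step at a quadrant boundary if necessary. Then $S_w$ is $\cos^2h$ times a composition of two maps (15), each with $\lambda=\cos h$. By (16) and (18), the map $V_w=\frac32S_w-\frac12I$ is $(1-s^2)$-Lipschitz.

Set $T(w,y)=(\tau(w),S_wy)$ on
$$\mathcal D=\{(w,y):0<|w|\le r,\ y\in\operatorname{dom}S_w,\ |y|\le|w|^3\}.$$
This map is semialgebraic. Indeed, $e^{i\phi}$ and $e^{ih}$ are semialgebraic in $w$, and only finitely many $\zeta_j$ occur when $\phi\in[0,2\pi)$.

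**Averagedness.** Let $(w,y),(w',y')\in\mathcal D$ with $|w'|\le|w|$. There is $y''\in\operatorname{dom}S_w$ with
$$|y''-y'|+|S_wy''-S_{w'}y'|\le C|w|^2|w-w'|,$$
where $C$ is independent of $r$. If $|w-w'|\ge|w|/2$, take $y''=0$. Otherwise, keep the sequence $\zeta$ representing $y'$ and move $w'$ to $w$ along the segment. The angles $\phi$ and $h$ change by $O(|w-w'|/|w|)$. Meanwhile $\Phi$ and $\partial_\phi\Phi$ stay $O(|w|^3)$, because $|\partial_\phi\Phi|\le2|\Phi|$.

It follows that $|V_wy-V_{w'}y'|\le(1-s^2)|y-y'|+C|w|^2|w-w'|$. By (17) and $|w|\le s$,
$$|V_wy-V_{w'}y'|^2\le|y-y'|^2+Cs^2|w-w'|^2.$$
Together with (19), this shows that $U$ is nonexpansive on $\mathcal D$ for small $r$. Extend $U$, and with it $T$, semialgebraically to $\mathbb C^3$.

**The orbit.** Start from $x_0=(r,\theta,0)$ with $0<|\theta|<r^3/2$. Put $\zeta_0=\theta$ and
$$w_k=\tau^k(r),\quad s_k=s(w_k),\quad\phi_k=\sum_{i<k}h(w_i),\quad\lambda_k=\prod_{i<k}\cos^4h(w_i).$$
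By (18) and the inequality $32\log2/\pi>6$,
$$|\Phi(\phi_k,\zeta)|\le2|\theta|\,2^{-2\phi_k/\pi}\le r^3e^{-6\sum_{i<k}s_i}\le|w_k|^3.$$
So the orbit stays in $\mathcal D$ and equals $x_k=(w_k,\lambda_k\Phi(\phi_k,\zeta))$.

By (18), $s_{k+1}\le s_k(1-s_k/(2\beta))$. Therefore $s_k=O(1/k)$ and $|x_k|=O(k^{-\beta})$. It also follows that $\sum_kh(w_k)^2<\infty$. By (14), $|\partial x_k|=\lambda_k$ is bounded away from $0$. ∎

## References

1. J. Bolte, E. Pauwels, S. Vaiter, *Automatic differentiation of nonsmooth iterative algorithms*, NeurIPS 2022; arXiv:2206.00457.
2. J. Bolte, E. Pauwels, *Conservative set valued fields, automatic differentiation, stochastic gradient methods and deep learning*, Math. Program. 188 (2021).
3. R. Grazzi, M. Pontil, S. Salzo, *Nonsmooth implicit differentiation: deterministic and stochastic convergence rates*, ICML 2024; arXiv:2403.11687.
4. S. Mehmood, P. Ochs, *Automatic differentiation of optimization algorithms with time-varying updates*, arXiv:2410.15923.
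5. E. Pauwels, S. Vaiter, *The derivatives of Sinkhorn–Knopp converge*, SIAM J. Optim. 33 (2023); arXiv:2207.12717.
6. L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.
7. A. Parusiński, *Lipschitz stratification of subanalytic sets*, Ann. Sci. École Norm. Sup. 27 (1994), 661–696. For the vector field characterization see also *Lipschitz properties of semi-analytic sets*, Ann. Inst. Fourier 38 (1988), 189–213, Proposition 1.5.
8. E. Chzhen, S. Schechtman, *On convergence rates of subgradient descent on semialgebraic functions*, arXiv:2604.17060.
9. G. Bourdaud, Y. Meyer, *Fonctions qui opèrent sur les espaces de Sobolev*, J. Funct. Anal. 97 (1991).
10. S. M. Robinson, *Some continuity properties of polyhedral multifunctions*, Math. Programming Study 14 (1981).
11. M. Aschenbrenner, A. Fischer, *Definable versions of theorems by Kirszbraun and Helly*, Proc. London Math. Soc. 102 (2011); arXiv:0906.1168.
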